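\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\tg}{t_{\odot}}
\newcommand{\eps}{\varepsilon}
\newcommand{\La}{\Lambda}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}

\title{Limit Laws for the Target Time of Hyperbolic Random Graphs}
\author{Claude}
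\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the target time (Kemeny's constant) of the random walk on the giant component of the hyperbolic random graph with $\frac12<\alpha<1$. Kiwi, Schepers and Sylvester proved that it has order $n$. We determine the leading constant, the second-order term and the limit law. There is a phase transition where $2\alpha$ equals the golden ratio. Up to and including this point, the correction to the linear term is $n^{1/(2\alpha)}$ times a multiple of a $2\alpha$-stable variable. Beyond it, the correction is an explicit negative constant times $n^{2\alpha-1}/\ln n$, and the fluctuations are $\frac1{2\alpha-1}$-stable on the scale $n^{2\alpha-1}/(\ln n)^{2\alpha}$.

\medskip
\noindent\textbf{\emph{Keywords---}} Random walk, hyperbolic random graph, target time, Kemeny's constant, stable law, heat kernel.
\end{abstract}
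\maketitle

\section{Introduction}

The hyperbolic random graph (HRG) $\cG_{\alpha,\nu}(n)$ of Krioukov et al.~\cite{Kr} is a standard model of complex networks. For $\frac12<\alpha<1$ it is sparse and clustered, its degrees follow a power law with exponent $2\alpha+1$, and its largest component $\cC$ has linear size~\cite{BFM}. We work in this range, with $\nu>0$ arbitrary.

The \emph{target time} $\tg$ of a connected graph is the expected time that a simple random walk needs to reach a vertex drawn from the stationary distribution. The main theorem of Kiwi, Schepers and Sylvester~\cite[Theorem~1]{KSS} states that $\tg(\cC)=\Theta(n)$, a.a.s.\ and in expectation. They asked for the leading constant. We find this constant, and then describe what remains after the linear term is subtracted.

\subsection{Main Results}
The constants are defined through the local limit of the HRG. Put
\[a:=2\alpha,\qquad \beta:=2\alpha-1,\qquad \lambda:=\nu/\pi .\]
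Let $\cP$ be a Poisson process of points $v=(x_v,w_v)\in\RR\times(1,\infty)$ with intensity $dx\,aw^{-a-1}dw$. We call $w_v$ the \emph{weight} of $v$. The graph $G_\RR$ joins $u$ and $v$ when $|x_u-x_v|\le\lambda w_uw_v$. Add a root $o$ at position $0$, with an independent weight of density $aw^{-a-1}$, and let $\cI$ be the event that its component is infinite. Let $g(o)=d(o)\,\cR(o\leftrightarrow\infty)$ be the expected number of visits to $o$ by the walk started there, where $d$ is the degree and $\cR$ the effective resistance. Define
\[\kappa:=\EE(g(o);\cI),\qquad \bar d:=\EE(d(o);\cI).\]

\begin{theorem}\label{thm:lln}
For $\frac12<\alpha<1$ and $\nu>0$ we have $0<\kappa<\infty$, and $\tg(\cC)/n\to\kappa$ in $L^1$.
\end{theorem}

The next term depends on the position of $\alpha$ relative to
\[\alpha_*:=\tfrac14(1+\sqrt5)=0.809\ldots\]
For $1<q<2$, let $S_q$ be the centred stable variable with $\ln\EE e^{i\theta S_q}=\int_0^\infty(e^{i\theta y}-1-i\theta y)qy^{-q-1}dy$.

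For $s\ge0$, give each vertex of weight greater than $s$ one extra edge, on crossing which the walk is killed. Let $g^s(o)$ be the expected number of visits to $o$ by this walk. Let $\cI_s$ be the event that the component of $o$ is infinite or contains a weight greater than $s$. Define
\[\sigma:=2\lambda\int_0^\infty\big(\EE(g^s(o);\cI_s)-\kappa\big)\,ds .\]

\begin{theorem}\label{thm:low}
If $\frac12<\alpha\le\alpha_*$ and $\nu>0$, then $\sigma$ is finite and
\[\frac{\tg(\cC)-\kappa n}{n^{1/(2\alpha)}}\ \xrightarrow{\ d\ }\ \sigma S_{2\alpha}.\]
Moreover, $\sigma<0$ for all $\nu\ge\nu_0(\alpha)$.
\end{theorem}

The constant $\sigma$ is a difference of two positive terms: a vertex of large degree lowers resistances, but it also attaches small components to the giant. We do not exclude that the two terms cancel for some $\nu<\nu_0(\alpha)$, in which case the limit is $0$.

For $\alpha>\alpha_*$ define, with $\zeta$ the Riemann zeta function,
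\begin{gather*}
\mu_k:=\frac{\Gamma(k+\alpha)}{\Gamma(k+1-\alpha)}-\frac{\Gamma(\alpha)}{\Gamma(1-\alpha)},\qquad
\omega:=\frac{(2\nu)^{a}\,\Gamma(3-a)\sin(\pi\alpha)}{\pi\beta\bar d},\\
\vartheta:=-\frac2\omega\Big(\zeta(\beta)+\sum_{k\ge1}\big(\mu_k^{-1}-k^{-\beta}\big)\Big).
\end{gather*}

\begin{theorem}\label{thm:high}
Let $\alpha_*<\alpha<1$ and $\nu>0$. Then $\vartheta>0$, and there are a constant $\varsigma>0$, given in~\eqref{eq:vs}, and a deterministic sequence
\[m_n=\kappa n-(\vartheta+o(1))\frac{n^{2\alpha-1}}{\ln n}
\quad\text{such that}\quad
\frac{\tg(\cC)-m_n}{n^{2\alpha-1}/(\ln n)^{2\alpha}}\ \xrightarrow{\ d\ }\ -\varsigma\, S_{1/(2\alpha-1)} .\]
\end{theorem}

\subsection{Proof Strategy}
The target time is the integral over time of the trace of the heat kernel, with the trivial eigenvalue removed. At short times the trace is a Lipschitz function of the edge set, and a vertex of large weight $w$ changes it by an amount proportional to $w$. The largest weight has order $n^{1/a}$, which is the scale in Theorem~\ref{thm:low}.

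At long times the walk sees a jump process of index $\beta$ on the circle. A vertex of weight $w$ dominates the jump rates within distance $w^a/\ln n$ of its position, and thereby lowers the target time by a multiple of $w^{a\beta}/(\ln n)^a$. This effect is the larger one exactly when $a\beta>1$, that is, when $\alpha>\alpha_*$. We estimate it by averaging over the position of the vertex, which avoids any regularity theory for eigenfunctions.

\subsection{Related Work}
To our knowledge, the order estimate of~\cite{KSS} was the best available for $\tg(\cC)$. Fernley and Hirsch~\cite{FH} recently applied it to the voter model. For dense enough binomial random graphs the target time has Gaussian fluctuations~\cite{LT}.

The graph $G_\RR$ is due to Fountoulakis and M\"uller~\cite{FM}; see also~\cite{HHM}. Our tiling, and the crossing argument in Lemma~\ref{lem:comp}, are adapted from~\cite{FM,MS,KSS}. Kiwi and Mitsche~\cite{KM} found the spectral gap of $\cC$ up to polylogarithmic factors. We need sharper spectral estimates as tools and prove them here, using the method of Nash~\cite{Na} for the heat kernel. For heat kernels of other random media with stable-like jumps, see~\cite{CKW}.

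Stable limits caused by the heaviest vertices were proved for star and clique counts in HRGs by Hirsch, Owada and Tong~\cite{HOT}. Hirsch, Nam and Otto~\cite{HNO} conjectured such limits for linear eigenvalue statistics. The target time is a linear statistic of the spectrum of the walk, with a singular test function, and the singularity causes the transition at $\alpha_*$.

\subsection{Organization}
Section~\ref{sec:pre} fixes notation, and Section~\ref{sec:hk} bounds the heat kernel. Theorems~\ref{thm:lln} and~\ref{thm:low} are proved in Section~\ref{sec:low}. Section~\ref{sec:second} identifies $\vartheta$, and Section~\ref{sec:fluct} completes the proof of Theorem~\ref{thm:high}. Section~\ref{sec:end} lists open questions.

\section{Preliminaries}\label{sec:pre}

\subsection{Conventions}
The parameter $n$ is real and large. We put
\[\La:=\ln n,\qquad \tau(L):=L^\beta/\La,\qquad T:=\tau(n),\qquad h(t):=(t\La)^{-1/\beta},\]
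so that $h(\tau(L))=1/L$. The constant $\eta>0$ may be taken as small as we wish. The constants $c,C>0$ may depend on $\alpha,\nu,\eta$ and change from line to line. We write $X\lesssim Y$ for $X\le CY$, $X\asymp Y$ for $X\lesssim Y\lesssim X$, and $X\preceq Y$ for $X\le\La^CY$.

A statement holds \emph{a.a.s.}\ if its probability tends to $1$. It holds \emph{w.h.p.}\ if, for each $K$, it holds with probability $1-O(n^{-K})$, with implied constants depending on $K$. Our random variables are bounded by polynomials in $n$ and the number of vertices. Thus the failure of a w.h.p.\ statement contributes negligibly to their moments, and we omit such contributions.

\subsection{Poisson Processes}
We use Chernoff bounds and the Mecke formula freely. Let $X$ be a square integrable function of the points of $\cP$ over a bounded interval. Put $\nabla_zX:=X(\cP\cup\{z\})-X(\cP)$, and let $\cF_w$ be generated by the points of weight less than $w$. Then, for $1\le p\le2$,
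\begin{equation}\label{eq:poinc}
\EE|X-\EE X|^p\lesssim\int\EE\big|\EE(\nabla_{(x,w)}X\mid\cF_w)\big|^p\,dx\,aw^{-a-1}dw .
\end{equation}
This is the $p$-Poincar\'e inequality of Trauthwein~\cite{Tr}. It also follows from the martingale representation in~\cite{LP} and the Burkholder--Davis--Gundy inequality.

Let $G_I$ be the subgraph of $G_\RR$ induced by the positions in an interval $I$. Two independent weights satisfy $\PP(ww'\ge y)=y^{-a}(1+a\ln y)$ for $y\ge1$. Hence, for $|I|=L\ge2$,
\begin{equation}\label{eq:cut}
\EE\,\#\{\text{edges of $G_\RR$ with exactly one end in $I$}\}\lesssim L^{1-\beta}\ln L .
\end{equation}
Let $\Sigma_L:=\sum_{x_v\in[0,L)}w_v-aL/\beta$. Classically, $L^{-1/a}\Sigma_L\to S_a$ in law and $\EE|\Sigma_L|\asymp L^{1/a}$.

\subsection{The HRG model}
Let $N:=n/\nu$ and $R:=2\ln N$. The vertices of $\cG_{\alpha,\nu}(n)$ form a Poisson process on the hyperbolic disk of radius $R$, with intensity $\frac n{2\pi}\frac{\alpha\sinh\alpha r}{\cosh\alpha R-1}dr\,d\theta$. Two vertices are adjacent if their hyperbolic distance is less than $R$.

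Put $x:=n\theta/(2\pi)$ and $w:=e^{(R-r)/2}$. The intensity becomes that of $\cP$ on $[0,n)\times(1,N]$, multiplied by $(1-(w/N)^{2a})/(1-N^{-a})^2$. Let $\rho$ be the distance between two positions on the circle of length $n$, and let $\hat\rho:=\frac n\pi\sin(\pi\rho/n)$. By the hyperbolic law of cosines, adjacency means
\begin{equation}\label{eq:exact}
\hat\rho<\lambda ww'\left(\frac{(1-w^2/(w'N)^2)(1-w'^2/(wN)^2)}{(1-(w/N)^4)(1-(w'/N)^4)}\right)^{1/2}.
\end{equation}

Fix a cutoff $W$ with $n/\La\le W^a\le n^{1+\beta/2}$; all estimates will be uniform in $W$. Let $\cG$ be the graph on $\cP\cap([0,n)\times(1,W])$ with adjacency~\eqref{eq:exact}. Let $\cA$ be the event that no point of $\cP$ over $[0,n)$ has weight above $W$. Comparing intensities gives a coupling in which
\begin{equation}\label{eq:couple}
\PP\big(\cA\text{ holds and }\cG=\cG_{\alpha,\nu}(n)\big)=1-O(nW^{-a}).
\end{equation}
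From now on $\cC$ and $\cC_I$ denote the largest components of $\cG$ and $G_I$. In $G_I$ we let $\rho$ be the Euclidean distance. Since $W\le n^{1-c}$, in both graphs
\begin{equation}\label{eq:adj}
\rho(u,v)\le\tfrac12\lambda w_uw_v\ \Longrightarrow\ u\sim v\ \Longrightarrow\ \rho(u,v)\le2\lambda w_uw_v .
\end{equation}
In both graphs adjacency is also \emph{monotone}: it persists if a weight increases or $\rho$ decreases.

\begin{lemma}\label{lem:flat}
Among the vertices of $\cG$, the expected number of pairs that are adjacent in exactly one of $\cG$ and $G_{[0,n)}$ is $\lesssim n/T$. The expected number of such pairs in which one weight is at most $y$ is $\lesssim y^2W^{2-a}$.
\end{lemma}
\begin{proof}
Fix the two weights and put $r:=\lambda ww'$. Suppose $r\le n/10$. By~\eqref{eq:exact}, the graphs disagree only if both positions are within $2r$ of the ends of $[0,n)$, or if $|\rho-r|\lesssim r^3/n^2$. So for every $r$ the relevant pairs of positions have area $\lesssim\min\{r,n\}^2$. Now integrate over the weights.
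\end{proof}

\subsection{Random Walks \& Effective Resistance}
Let $G$ be a finite graph, with isolated vertices discarded, and let $P$ be the transition matrix of its walk. We use the inner product $\langle f,g\rangle:=\sum_vd(v)f(v)g(v)$ with norm $\|\cdot\|$, and write $\vol$ for sums of degrees. The operator $H:=\mathrm{Id}-P$ has quadratic form $\cE(f):=\sum_{uv\in E}(f(u)-f(v))^2$. Its eigenvalues are $0=\gamma_0\le\gamma_1\le\cdots$, with orthonormal eigenfunctions $\varphi_j$. Put
\[p_t:=e^{-tH},\qquad q_t(u,v):=p_t(u,v)/d(v),\qquad F_t(G):=\tr p_t .\]
If $G$ is connected, the eigentime and commute time identities~\cite{LPW} give
\begin{equation}\label{eq:tg}
\tg(G)=\sum_{j\ge1}\frac1{\gamma_j}=\int_0^\infty(F_t(G)-1)\,dt=\frac1{2\vol G}\sum_{u,v}d(u)d(v)\,\cR(u\leftrightarrow v).
\end{equation}

\begin{lemma}\label{lem:pert}
\begin{enumerate}[(i)]
\item Adding an edge, or identifying two vertices of different components, changes $F_t$ by at most $4$.
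\item If $|E(G)\triangle E(G')|=m$ and $q_t\le\bar q$ on $G$, then $F_t(G)-F_t(G')\le2m(t+1)\bar q$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Identifying two non-isolated vertices restricts $\cE(f)/\|f\|^2$ to a hyperplane. The eigenvalues interlace, so $F_t$ changes by at most $1$. To add an edge, add a disjoint edge and make two identifications.

(ii) On $V(G)$ define $Q(u,v):=1/\max\{d(u),d'(u)\}$ if $uv$ is an edge of both graphs, and $Q(u,v):=0$ otherwise. Then $Q\le P$ and $Q\le P'$ entrywise. Differentiating along the segment from $Q$ to $P$ gives
\[F_t(G)-\tr e^{t(Q-\mathrm{Id})}\le t\tr((P-Q)p_t)\le t\bar q\sum_ud(u)\Big(1-\sum_vQ(u,v)\Big)\le2mt\bar q .\]
Also $\tr e^{t(Q-\mathrm{Id})}\le F_t(G')+e^{-t}|V(G)\setminus V(G')|$. The last term is at most $2m\bar q$, because $e^{-t}\le d(v)\bar q$ for every $v$.
\end{proof}

Given $\ell$, call a component \emph{small} if it has at most $\ell$ vertices, and let $G^+$ be the union of the other components of $G$. Suppose $G$ and $G'$ differ in $m$ edges, of which $m'$ touch a small component of $G$ or of $G'$. Then
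\begin{equation}\label{eq:main}
|E(G^+)\triangle E(G'^+)|\le m+\ell^2m' .
\end{equation}
Indeed, a common edge counted on the left lies in a small component of one graph, and some edge of the other graph leaves that component.

\section{The Heat Kernel of the Giant}\label{sec:hk}

In this section $G$ is either $\cG$, in which case $I$ is the circle, or $G_I$ with $n^\eta\le|I|\le n^{1/\eta}$.

\subsection{Tiling}
The intervals obtained from $I$ by repeated bisection are called \emph{blocks}, and those of length $b$ are \emph{$b$-blocks}. Let $A(J,y)$ be the set of vertices with position in $J$ and weight in $[y,\sqrt2y)$. By Chernoff bounds and a union bound over a grid, the following hold w.h.p.\ for all intervals $J\subseteq I$ and all $y\ge1$. We use them without comment.
\begin{itemize}
\item $J$ contains $\lesssim|J|y^{-a}+\La^2$ vertices of weight at least $y$.
\item $|A(J,y)|\asymp|J|y^{-a}$ whenever $|J|y^{-a}\gtrsim\La^2$.
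\item Every point $(x,w)$ has $\lesssim\min\{w,|I|\}+\La^2$ neighbours.
\end{itemize}
Put $y_b:=\sqrt{8b/\lambda}$. The \emph{tile} of a $b$-block $B$ is $A(B):=A(B,y_b)$. By~\eqref{eq:adj} it is a clique, and it is completely joined to the tiles of the parent of $B$ and of the $b$-blocks next to $B$. Fix a block length $b_0\asymp\La^{3/(1-\alpha)}$. Then $|A(B)|\asymp|B|^{1-\alpha}$ for $|B|\ge b_0$. From now on $\ell$ is a sufficiently large fixed power of $\La$.

\begin{lemma}\label{lem:comp}
W.h.p.\ $G^+$ is connected, has diameter $\preceq1$, and contains every vertex of weight above $\ell$. Moreover, if $v\in G^+$ lies in the $b_0$-block $B$, then $v$ is joined to each vertex of $A(B)$ by a path of length $\preceq1$, every edge of which has an end within distance $3b_0$ of $x_v$.
\end{lemma}
\begin{proof}
Each vertex of weight at least $y_{b_0}$ lies in a tile or is adjacent to $A(I)$. So these vertices lie in one component, within $O(\La)$ steps of each other.

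Choose a \emph{guard} vertex in the tile of each $b_0$-block next to $B$. Let $U\supseteq B$ be the closed interval between the guards, using the end of $I$ if a neighbouring block is missing. An edge $uu'$ with $x_u\in U$ and $x_{u'}\notin U$ passes over a guard $z$. If $w_u\ge w_z$, then $u=z$ or $u\sim z$ by~\eqref{eq:adj}. If $w_u<w_z$, then $u'\sim z$ by monotonicity. Hence either the component of $v$ stays in $U$ and is small, or $v$ reaches a guard by a path with at most one vertex outside $U$. The guards are adjacent to all of $A(B)$.
\end{proof}

The same argument applies to the component $K_o$ of the root in $G_\RR$. Given $y\ge1$, choose $b$ with $y_b=y$, and suppose that the tiles of $[-b,0)$ and of $[0,2^jb)$, $j\ge0$, are non-empty. If $K_o$ is finite, it then lies in $(-b,b)\times(1,y)$. Thus, with $c,C$ depending only on $\alpha$,
\begin{equation}\label{eq:tail}
\PP\big(\cI^c\cap\{\max_{v\in K_o}w_v\ge y\text{ or }|K_o|>1+\lambda y^2\}\big)\le Ce^{-c\lambda y^{2-a}}\qquad(y\ge1).
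\end{equation}
Since $\PP(w_o\ge y)=y^{-a}$, this implies $\PP(\cI)>0$.

Call a vertex \emph{light} if it lies in $G^+$ and has weight at most $\La^3$. Below, $f$ denotes an arbitrary function on $V(G^+)$.

\begin{lemma}\label{lem:vol}
W.h.p.\ the light vertices of each block $B$ with $|B|\ge n^{\eta}$ have total degree $\asymp|B|$, and
\begin{equation}\label{eq:light}
\|f\|^2\lesssim\sum_{v\text{ light}}d(v)f(v)^2+\cE(f)\qquad\text{for all }f.
\end{equation}
\end{lemma}
\begin{proof}
Fix $\eps>0$ with $a(1-\eps)>1$. The number of vertices of weight above $|B|^{1-\eps}$ that are close enough to be adjacent to a light vertex of $B$ is Poisson with mean at most $n^{-c}$. So w.h.p.\ there are $O(1)$ of them, and they contribute $O(|B|)$ to the total degree. To count the other neighbours, cut $B$ into cells of length $L\asymp|B|^{1-\eps/2}$. The contribution of the vertices of weight at most $\La^3$ in a cell has mean $O(L)$, is $\preceq L$ w.h.p., and depends only on points within distance $L$ of the cell. Truncation and Hoeffding's inequality, applied to $O(1)$ independent families of cells, give the upper bound.

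Now fix a block length $b\asymp1$ with $y_b\ge1$. With probability at least $\prod_j(1-e^{-c2^{j(1-\alpha)}})>0$, a given $b$-block and its ancestors up to length $b_0$ all have non-empty tiles. The block then contains a light vertex. Different $b_0$-blocks are independent, so Hoeffding's inequality gives the lower bound.

Finally, if $v\in G^+$ is not light, then a constant fraction of its neighbours $u$ are light. Summing $f(v)^2\le2f(u)^2+2(f(u)-f(v))^2$ over these edges gives~\eqref{eq:light}.
\end{proof}

\subsection{Energy Inequalities}
For a block length $b\ge b_0$, let $f_b$ be the step function on $I$ whose value on each $b$-block is the mean of $f$ over its tile. Put $\bar f:=f_{b_0}$ and
\[\cD_r(f):=r^{-a}\iint_{\rho(x,x')\le r}(\bar f(x)-\bar f(x'))^2\,dx\,dx' .\]
If two sets $A,A'$ are completely joined, the squared difference of the means of $f$ over them is at most the energy of the edges between them divided by $|A||A'|$. Applied to parents and children, this gives $\int(f_b-f_{2b})^2\lesssim b^\beta\cE(f)$. Summing over levels, and then comparing neighbouring tiles, we get
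\begin{equation}\label{eq:tel}
\int(f_{b'}-f_b)^2\lesssim b^\beta\cE(f),\qquad \cD_b(f)\lesssim\cE(f)\qquad(b_0\le b'\le b).
\end{equation}

\begin{lemma}\label{lem:pin}
W.h.p., for all $f$ and all block lengths $b\ge b_0^{a/\beta}$,
\[\sum_{v\in G^+}\min\{w_v^a,b\}\,(f(v)-f_b(x_v))^2\preceq b^\beta\cE(f).\]
\end{lemma}
\begin{proof}
We divide the vertices into $O(\La)$ classes and treat each separately.

(a) \emph{The tiles of the $b'$-blocks, where $b_0\le b'\le b$.} In such a tile $A$ we have $w_v^a\asymp b'/|A|$. As $A$ is a clique, $\sum_{v\in A}(f(v)-f_{b'}(x_v))^2$ is the energy inside $A$ divided by $|A|$. Since $b'/|A|^2\asymp b'^\beta$, the class contributes $\lesssim b'^\beta\cE(f)+\int(f_{b'}-f_b)^2$. Apply~\eqref{eq:tel}.

(b) \emph{Weights below $y_{b_0}$.} The paths of Lemma~\ref{lem:comp} and the Cauchy--Schwarz inequality give $\sum_v(f(v)-\bar f(x_v))^2\preceq\cE(f)$. Each $b_0$-block has $\preceq1$ vertices, so~\eqref{eq:tel} applies again.

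(c) \emph{Weights at least $\sqrt2y_b$ with $\min\{w_v,b^{1/a}\}\in[y,2y)$, where $y\ge y_b$.} Take the smallest $y_{b'}\ge2b/(\lambda y)$; then $b_0\le b'\le b$. A vertex $v$ of the class in the $b$-block $B$ is adjacent to all of $A:=A(B,y_{b'})$, and $|A|\asymp b^{-\beta}y^a$. We have
\[(f(v)-f_b(x_v))^2\le\frac2{|A|}\sum_{u\in A}\big((f(v)-f(u))^2+(f(u)-f_b(x_u))^2\big).\]
Multiply by $y^a$ and sum over $v$. The first terms give $O(b^\beta\cE(f))$. The class has $\preceq by^{-a}$ vertices in $B$, and $b/|A|\asymp w_u^a$, so the second terms are covered by~(a).
\end{proof}

The next lemma gains a logarithm over~\eqref{eq:tel}, because edges of a given length come from $\asymp\La$ different pairs of weight classes.

\begin{lemma}\label{lem:sharp}
W.h.p.\ $\sum_r\cD_r(f)\lesssim\cE(f)/\La$ for all $f$, where the sum is over block lengths $r\ge n^\eta$.
\end{lemma}
\begin{proof}
Fix $\eps>0$ with $a(\frac12+2\eps)<1$. Let $y$ be a power of $2$ in $[r^{1/2-2\eps},r^{1/2-\eps}]$ and put $y':=4r/(\lambda y)$. Let $J$ be a union of two consecutive $r$-blocks, or $J=I$ if $r=|I|$. The sets $A(J,y)$ and $A(J,y')$ are completely joined, and $|A(J,y')|\asymp r^{-\beta}y^a$. Let $\cE_{J,y}$ be the energy between them, and let $c_J$ be the mean of $f$ over $A(J,y')$. Jensen's inequality gives
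\[r^{-\beta}\sum_{u\in A(J,y)}y^a(f(u)-c_J)^2\lesssim\cE_{J,y}.\]
Take a block length $b\asymp r^\alpha$. Each $b$-block in $J$ has $\asymp by^{-a}$ vertices of $A(J,y)$. Lemma~\ref{lem:pin} and~\eqref{eq:tel} therefore give
\[\cD_r(f)\lesssim r^{-\beta}\sum_J\int_J(\bar f-c_J)^2\lesssim\sum_J\cE_{J,y}+n^{-c}\cE(f).\]
Average over the $\asymp\La$ values of $y$ and sum over $r$. Each edge is used by $O(1)$ triples $(r,y,J)$.
\end{proof}

\subsection{Return Probabilities}

\begin{proposition}\label{prop:hk}
W.h.p.\ the graph $G^+$ has volume $\asymp|I|$, satisfies $\gamma_1\gtrsim1/\tau(|I|)$, and has $q_t(u,v)\lesssim h(t)+1/|I|$ for all $u,v$ and all $t\ge n^\eta$.
\end{proposition}
\begin{proof}
The volume estimate is Lemma~\ref{lem:vol} with $f=1$. Let $L\ge n^\eta$ be a block length, and let $c_J$ be the mean of $\bar f$ on the $L$-block $J$. Apply Lemmas~\ref{lem:vol} and~\ref{lem:pin} and~\eqref{eq:tel} with $b\asymp\sqrt L$, and then Lemma~\ref{lem:sharp}. This gives
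\[\sum_J\sum_{v\in J\text{ light}}d(v)(f(v)-c_J)^2\lesssim\La^Cb^\beta\cE(f)+L^\beta\cD_L(f)\lesssim\tau(L)\cE(f).\]
The case $L=|I|$ and~\eqref{eq:light} give the bound on $\gamma_1$. The left side decreases if $c_J$ is replaced by the degree-weighted mean of $f$ over the light vertices of $J$. So Lemma~\ref{lem:vol} yields
\[\|f\|^2\le C\tau(L)\cE(f)+\frac CL\Big(\sum_vd(v)|f(v)|\Big)^2 .\]
Apply this to $f=q_t(u,\cdot)$. The decreasing function $y(t):=\|f\|^2=q_{2t}(u,u)$ satisfies $y(0)\le1$ and $y'=-2\cE(f)$, so $y-C/L\le-C\tau(L)y'$ for each $L$. For the smallest $L$, the function $y$ falls below $2C/L$ in time $O(n^{\eta\beta})$. After that it passes from $2C/L$ to $2C/(2L)$ in time $O(\tau(L))$. Summing the geometric series bounds $q_t(u,u)$ as claimed, and $q_t(u,v)^2\le q_t(u,u)q_t(v,v)$.
\end{proof}

\section{The Leading Constant and the Fluctuations up to the Threshold}\label{sec:low}

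Let $p_t$ and $p^s_t$ be the kernels of the rate one walk on the rooted graph $G_\RR$, without and with killing. Put
\[\kappa_t:=\EE(p_t(o,o);\cI),\qquad \sigma_t:=2\lambda\int_0^\infty\big(\EE(p_t^s(o,o);\cI_s)-\kappa_t\big)ds ,\]
so that $\kappa=\int_0^\infty\kappa_t\,dt$. We compare $F_t$ with $\kappa_tn$, first for short and then for long times.

\subsection{Short Times}
Call a graph parameter $\Phi$ \emph{tame} if it is additive over disjoint unions, vanishes on a single vertex, and changes by at most $1$ under the two operations in Lemma~\ref{lem:pert}(i). For $s\in[0,\infty]$, let $G_J^s$ be $G_J$ together with an apex joined to all vertices of weight above $s$.

Cut a very long interval into pieces of length $L$, and split the apex accordingly. By~\eqref{eq:cut}, the limit $\phi(s):=\lim_{|J|\to\infty}\EE\Phi(G_J^s)/|J|$ exists, and
\begin{equation}\label{eq:mean}
\EE\Phi(G_J^s)=\phi(s)L+O(L^{1-\beta}\ln L)\qquad(|J|=L\ge2).
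\end{equation}
Also $|\phi(s)-\phi(s')|\le\PP(s<w_o\le s')$ for $s<s'$. Hence $\sigma_\Phi:=2\lambda\int_0^\infty(\phi(s)-\phi(\infty))ds$ is $O(1)$.

\begin{proposition}\label{prop:tame}
There is $c_0=c_0(\alpha)>0$ such that, uniformly over tame $\Phi$ and $L\ge2$,
\[\EE\big|\Phi(G_{[0,L)})-\phi(\infty)L-\sigma_\Phi\Sigma_L\big|\lesssim L^{1/a-c_0}.\]
\end{proposition}
\begin{proof}
Let $X:=\Phi(G_{[0,L)})-\sigma_\Phi\sum_vw_v$. By~\eqref{eq:mean} and $1-\beta<1/a$, it suffices to bound $\EE|X-\EE X|$. Delete the points of weight above $W_0:=L^{1/a+\delta}$, with $\delta>0$ small. This changes $X$ by $O(LW_0^{-\beta})=O(L^{1/a-\delta\beta})$ in $L^1$.

Now add a point $z=(x,w)$ with $w\le W_0$. Tameness gives $\EE|\nabla_zX|^3\lesssim w^3$. Put $\eps:=\beta/4$. We claim that
\begin{equation}\label{eq:hub}
\EE|\nabla_z\Phi-\sigma_\Phi w|\lesssim w^{1-c}
\end{equation}
if $x$ is at distance at least $2w^{1+\eps}$ from the ends of $[0,L)$. We may assume that $w$ is large. Place $\lceil w^{1/2+\eps}\rceil$ consecutive intervals $J$ of length $\sqrt w$ on each side of $x$. Modify the graphs with and without $z$ as follows. The order of the expected number of operations is shown in brackets.
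\begin{enumerate}[(1)]
\item Delete the edges that leave some $J$ and are not incident with $z$ $[w^{1+\eps-\beta/2}\ln w]$.
\item Delete the edges from $z$ to vertices outside all $J$ $[w^{1-\eps\beta}]$.
\item Split $z$ into one copy for each $J$ $[w^{1/2+\eps}]$.
\item Restore the points of weight above $W_0$ within each $J$ $[w^{1+\eps-\beta}]$.
\item Join the copy for $J$ to all vertices of $J$ of weight above $s_J:=\operatorname{dist}(x,J)/(\lambda w)$ $[\sqrt w$, by a telescoping sum$]$.
\end{enumerate}
This turns $\nabla_z\Phi$ into $\sum_J(\Phi(G_J^{s_J})-\Phi(G_J))$. The terms are independent with variance $O(w)$, so the sum has standard deviation $O(w^{3/4+\eps/2})$. By~\eqref{eq:mean} its mean is $\sqrt w\sum_J(\phi(s_J)-\phi(\infty))+O(w^{1-c})$. Since $\phi$ has bounded variation, this Riemann sum is $\sigma_\Phi w+O(\sqrt w+w^{1-\eps\beta})$. This proves~\eqref{eq:hub}.

By Cauchy--Schwarz, $\EE(\nabla_zX)^2\lesssim w^{2-c}$ for these $z$, with $c$ independent of $\delta$. For the other $z$ it is $O(w^2)$. So~\eqref{eq:poinc} with $p=2$ gives $\operatorname{Var}X\lesssim LW_0^{2-a-c}+W_0^{1+\eps}W_0^{2-a}$. As $1+\eps<a$, this is $O(L^{2/a-c})$ for small $\delta$.
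\end{proof}

By Lemma~\ref{lem:pert}(i), the parameter $\Phi_t(G):=F_t(G^+)$ is $7\ell$ times a tame one. For $\Phi_t$, the Mecke formula and bounded convergence give
\[\phi(s)=\EE\big(p^s_t(o,o);\cI_s\cup\{|K_o|>\ell\}\big).\]
Here the apex acts as a cemetery in the limit: its degree tends to infinity, and by reversibility the walk from it is at $o$ at a given time with probability at most $d(o)/d(\text{apex})$. Thus $\phi(\infty)$ and $\sigma_{\Phi_t}$ differ from $\kappa_t$ and $\sigma_t$ by at most $C\,\EE(\max_{K_o}w;\ell<|K_o|<\infty)$. This is $O(n^{-2})$ by~\eqref{eq:tail}. Hence, uniformly in $t\ge0$,
\begin{equation}\label{eq:short}
\EE|F_t(\cC_{[0,n)})-\kappa_tn-\sigma_t\Sigma_n|\preceq n^{1/a-c_0},\qquad|\sigma_t|\preceq1 .
\end{equation}

\subsection{Long Times}

\begin{proposition}\label{prop:long}
For $n^\eta\le t\le T$ and $s:=t/T$,
\begin{equation}\label{eq:long}
\EE|F_t(\cC_{[0,n)})-\kappa_tn|\lesssim s^{-1/(a\beta)}(s+\La^{-1})^c .
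\end{equation}
\end{proposition}
\begin{proof}
Write $h=h(t)$, so that $nh=s^{-1/\beta}$. Let $J$ have length $L\in[1/h,n^{3/\beta}]$ and halves $J',J''$, and put
\[\Delta_J:=\Phi_t(G_J)-\Phi_t(G_{J'})-\Phi_t(G_{J''}),\qquad y:=t/\tau(L)\le1 .\]
Let $m$ count the edges between the halves, and let $m'$ count those with an end of weight at most $\ell$. By Proposition~\ref{prop:hk} each term of $\Delta_J$ is $O(hL)$. Using also Lemmas~\ref{lem:pert}(ii) and~\ref{lem:comp} and~\eqref{eq:main}, w.h.p.
\[|\Delta_J|\lesssim hLY,\qquad Y:=\min\{1,t(m+\ell^2m')/L\}.\]
We claim that
\begin{equation}\label{eq:Y}
\EE Y\lesssim y,\qquad \EE Y^2\lesssim y(y+\La^{-1}).
\end{equation}
Distinguishing whether $J$ contains a weight above $W_0:=L/\sqrt t$ gives
\[\EE\min\{1,t\ell^2m'/L\}\preceq LW_0^{-a}+tW_0^{2-a}/L=2t^\alpha L^{-\beta}.\]
As $t\ge n^\eta$, the left side is $O(tL^{-\beta})=O(y/\La)$. The first bound now follows from~\eqref{eq:cut}.

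A point of weight $w$ at distance $r$ from the midpoint has on average $D\lesssim w^ar^{-\beta}$ neighbours in the other half. So the points with $D>z$ have total intensity $O(L^{1-\beta}/z)$. In particular, a point with $D>L/t$ exists with probability $O(y/\La)$. The number of crossing edges among the other points has second moment at most
\[(\EE m)^2+\EE m+\int_{D\le L/t}D^2\lesssim(L/t)^2(y^2+y/\La).\]
This proves~\eqref{eq:Y}.

Bisect $[0,n)$ down to the least block length $L_0\ge1/h$. Then $\Phi_t(G_{[0,n)})$ is the sum of $\Phi_t(G_J)$ over the $L_0$-blocks and of $\Delta_J$ over the longer blocks. At each level the terms are independent. At level $L_0$ they are $O(1)$ w.h.p.\ and $y\asymp1$, so they obey the same moment bounds as $\Delta_J$.

Write $L=ns^{1/a}\xi$, so that $y=s^{1/a}\xi^{-\beta}$. By~\eqref{eq:Y}, the centred sum at level $L$ has $L^1$ norm
\[\lesssim h\min\big\{ny,\sqrt{nLy(y+\La^{-1})}\big\}=s^{-1/(a\beta)}\min\big\{\xi^{-\beta},\ \xi^{\theta}\sqrt{y+\La^{-1}}\big\},\]
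where $\theta:=(1-\beta)/2$. Put $\eps:=s^{\theta/a}+\La^{-1/2}$. Since $\sqrt y\le y^\theta$, the second entry of the last minimum is at most $\eps(\xi^\theta+\xi^{\theta(1-\beta)})$. Use it for $\xi\le1/\eps$, and use the first entry otherwise. The sum over all levels is $\lesssim s^{-1/(a\beta)}(\eps^{1-\theta}+\eps^\beta)$.

To estimate the mean, telescope over the lengths $L=2n,4n,\ldots$ By~\eqref{eq:Y}, the lengths up to $n^{3/\beta}$ contribute $\sum_L(n/L)|\EE\Delta_J|\lesssim nhs=s^{-1/(a\beta)}s^{\beta/a}$. By~\eqref{eq:mean}, the remaining difference from $\kappa_tn$ is $O(1/n)$.
\end{proof}

By Lemmas~\ref{lem:flat} and~\ref{lem:comp} and~\eqref{eq:main}, $\EE(|E(\cC)\triangle E(\cC_{[0,n)})|;\cA)\lesssim n/T$. So Lemma~\ref{lem:pert} bounds $\EE(|F_t(\cC)-F_t(\cC_{[0,n)})|;\cA)$ by $O(n/T)$ for all $t$, and by $O(nh(t)s)$ for $n^\eta\le t\le T$. We may assume $1/a-c_0>1-\beta$. Then \emph{the bounds \eqref{eq:short} and \eqref{eq:long} also hold for $\cC$, with the expectation restricted to $\cA$}.

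\subsection{Proofs of Theorems~\ref{thm:lln} and~\ref{thm:low}}
Take $W^a=n^{1+\beta/2}$ and $\eta<c_0$. Propositions~\ref{prop:hk} and~\ref{prop:long} at $t=T$ give $n\kappa_T\lesssim1$. As $n$ is arbitrary, $\kappa_t\lesssim(t\ln t)^{-1/\beta}$ for large $t$. Hence $0<\PP(\cI)\le\kappa<\infty$ and $n\int_T^\infty\kappa_t\,dt\lesssim T$. Also $\int_T^\infty(F_t(\cC)-1)dt\le F_T(\cC)/\gamma_1\lesssim T$ w.h.p. So by~\eqref{eq:tg}, w.h.p.,
\begin{equation}\label{eq:split}
\tg(\cC)-\kappa n=\int_0^T(F_t(\cC)-\kappa_tn)\,dt+O(T).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:lln}]
Use~\eqref{eq:short} for $t\le n^\eta$ and~\eqref{eq:long} for larger $t$. This gives $\EE(|\tg(\cC)-\kappa n|;\cA)\preceq n^{1/a+\eta}+n^\beta$, which is $O(n^{1-c})$ for small $\eta$.

It remains to treat the event that the coupling~\eqref{eq:couple} fails. In $\cG_{\alpha,\nu}(n)$ the number of edges has second moment $O(n^2)$~\cite{CFS}, and the giant has polylogarithmic diameter with probability $1-O(n^{-100})$~\cite{FK}. Both facts are recalled in~\cite[Section~4.1]{KSS}. By~\eqref{eq:tg} its target time has second moment $\preceq n^2$. The failure has probability $O(n^{-\beta/2})$, so it contributes $o(n)$ by Cauchy--Schwarz.
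\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:low}]
Here $a\beta\le1$, so $T=o(n^{1/a})$. Integrate~\eqref{eq:long} over $n^\eta\le t\le T$. The result is $O(n^{1/a-c})$ if $a\beta<1$, and $O(T\La^{1-c})$ if $a\beta=1$. In both cases it is $O(n^{1/a}\La^{-c})$. So~\eqref{eq:split} and~\eqref{eq:short} give
\[\tg(\cC)-\kappa n=\Sigma_n\int_0^{n^\eta}\sigma_t\,dt+o_\PP(n^{1/a}).\]

Now compare~\eqref{eq:short} with~\eqref{eq:long}, the latter applied with $\eta/2$. As $\EE|\Sigma_n|\asymp n^{1/a}$, we get $\int_{n^{\eta/2}}^{n^\eta}|\sigma_t|dt\lesssim\La^{-c}$. Summing along $n=2^{2^j}$ shows that $\sigma_t$ is integrable. Next,
\[\frac{\sigma_t}{2\lambda}=\int_0^\infty\EE(p_t^s(o,o);\cI_s\setminus\cI)\,ds-\int_0^\infty\EE(p_t(o,o)-p_t^s(o,o);\cI)\,ds ,\]
and both integrands are non-negative. On $\cI_s\setminus\cI$ the degree of $o$ and its resistance to the cemetery are at most $|K_o|$, so $g^s(o)\le|K_o|^2$. The integral over $t$ of the first term is thus at most $\EE(|K_o|^2\max_{K_o}w;\cI^c)$, which is finite by~\eqref{eq:tail}. Tonelli's theorem gives $\int_0^\infty\sigma_t\,dt=\sigma$, and the limit law follows.

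As $\lambda\to\infty$, both this expectation and $\PP(\cI^c)$ are exponentially small by~\eqref{eq:tail}. For $s\le1$ and $u\sim o$, the returns in two steps give $g(o)-g^s(o)\ge1/(d(o)(d(o)+1)d(u))$. With probability bounded away from $0$, the root and one of its neighbours have weight at most $2$ and degree $O(\lambda)$. So the integral over $t$ of the second term is at least $c(\alpha)\lambda^{-3}$, and $\sigma<0$ for large $\lambda$.
\end{proof}

\section{The Second-Order Term above the Threshold}\label{sec:second}

From now on $a\beta>1$, the cutoff satisfies $W^a\le n\La$, and $1/a+4\eta<\beta$. A function on the circle is also regarded as a function of the vertices, through their positions.

\subsection{Long Edges}
For functions on the circle put
\[\cQ(g):=\tfrac12(2-a)\lambda^a\La\iint(g(x)-g(x'))^2\,\hat\rho^{-a}\,dx\,dx' .\]
Let $\cQ^\circ$ be the same integral restricted to $\rho\ge r_0:=n/\La^2$. Let $e_k$ and $e_{-k}$ be $\sqrt{2/(\bar dn)}$ times $\cos(2\pi kx/n)$ and $\sin(2\pi kx/n)$. Together with a constant $e_0$, they form an orthonormal basis of $L^2(\bar d\,dx)$ in which both forms are diagonal. The formula
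\[\int_0^\pi\frac{1-\cos2ku}{\sin^au}\,du=-2^a\,\Gamma(1-a)\sin(\pi\alpha)\,\mu_k\]
follows from~\cite[3.631.8]{GR} for $a<1$, and extends to our range by analytic continuation. It gives
\[\cQ(e_k)=\hat\gamma_k:=\omega\mu_{|k|}/T .\]
The $\mu_k$ are increasing, and $\mu_k=k^\beta+O(1)$. Directly from the integrals,
\begin{equation}\label{eq:symb}
\cQ^\circ(e_k)\sim\hat\gamma_k\ \text{ for }1\le|k|\le\La^{3/2},\qquad \cQ^\circ(e_k)\gtrsim\min\{|k|,\La^2\}^\beta/T\ \text{ for all }k .
\end{equation}

Fix a block length $b_1\asymp n/\La^{K_1}$, with $K_1$ a sufficiently large constant, and write $\tilde f:=f_{b_1}$.

\begin{lemma}\label{lem:hom}
A.a.s.\ the following hold on $\cC$.
\begin{enumerate}[(i)]
\item For all $f$ we have $\|f-\tilde f\|^2\le\La^{-4}T\cE(f)$ and $\cQ^\circ(\tilde f)\le(1+o(1))\cE(f)$.
\item If each of $g,g'$ is constant on $b_1$-blocks or is a trigonometric polynomial of degree at most $\La^2$, then $|\langle g,g'\rangle-\bar d\int gg'|\le\La^{-2}\|g\|_{L^2}\|g'\|_{L^2}$.
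\end{enumerate}
Moreover:
\begin{enumerate}[(i)]\setcounter{enumi}{2}
\item Let $n/\La\lesssim L\lesssim L'\le n$. Let $g$ be deterministic, bounded by $O(1)$, $O(1/L)$-Lipschitz, and constant outside an arc of length $L'$. Then $\EE|\cE(g)-\cQ(g)|=o(L'/\tau(L))$, uniformly in $g$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The first bound follows from Lemma~\ref{lem:pin}, since $d(v)\preceq w_v\le\min\{w_v^a,b_1\}$. For the second, note that
\begin{equation}\label{eq:prod}
\PP(ww'\ge y,\ w\le V,\ w'\le V)=y^{-a}\big(a\ln(V^2/y)+O(1)\big)\qquad(V\le y\le V^2).
\end{equation}
This is $(2-a+o(1))\La y^{-a}$ when $V^a$ and $y$ are both $n^{1+o(1)}$.

Put $V^a:=b_1/\La^5$. Let $E'$ be the set of edges with both weights at most $V$ that join $b_1$-blocks at distance at least $r_0/2$. Divide the weights up to $V$ into classes of ratio $1+\Theta(1/\La)$. W.h.p.\ each class has $1+o(1)$ times its expected size in each $b_1$-block. By~\eqref{eq:exact} and~\eqref{eq:prod}, two such blocks $B,B'$ are then joined by $(2-a+o(1))\lambda^a\La\int_B\int_{B'}\hat\rho^{-a}$ edges of $E'$. So $\tilde f$ has energy at least $(1-o(1))\cQ^\circ(\tilde f)$ on $E'$.

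The $E'$-neighbours of $v$ have weight in $[r_0/(4\lambda w_v),V]$, so there are $\preceq w_v^an^{-\beta}$ of them. By Lemma~\ref{lem:pin}, $f-\tilde f$ has energy $\preceq(b_1/n)^\beta\cE(f)$ on $E'$. The implied power of $\La$ does not depend on $K_1$, so this is $o(\cE(f))$. The triangle inequality finishes the proof.

(ii) The parameter $\vol(G^+)$ is $O(\ell^2)$ times a tame one. Proposition~\ref{prop:tame} and~\eqref{eq:tail} give $\EE|\vol(G_B^+)-\bar db_1|\preceq n^{1/a}$ for each $b_1$-block $B$. The graph $\cG$ differs from the disjoint union of the $G_B$ in $\preceq n^{1-\beta}+nW^{-\beta}\preceq n^{1/a}$ edges on average, by~\eqref{eq:cut} and Lemma~\ref{lem:flat}. By~\eqref{eq:main}, a.a.s.\ the vertices of $\cC$ in each $b_1$-block have total degree $(1+O(n^{-c}))\bar db_1$. This proves the claim for step functions. A trigonometric polynomial $g$ of degree at most $\La^2$ is uniformly within $C\La^{3-K_1}n^{-1/2}\|g\|_{L^2}$ of a step function.

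(iii) We have $\cQ(g)\lesssim L'/\tau(L)$. Pairs with $\rho<r_0$ contribute $O(L'\La r_0^{2-\beta}/L^2)=o(L'/\tau(L))$ to both $\cQ(g)$ and $\EE\cE(g)$. Applying~\eqref{eq:prod} with $V=W$ to the other pairs gives $\EE\cE(g)\le\cQ(g)+o(L'/\tau(L))$. Since $|g-\tilde g|\lesssim b_1/L$, part (i) gives the matching lower bound on $\cE(g)$ a.a.s. The two bounds together imply the claim.
\end{proof}

It follows that, for each fixed $k\ge1$,
\begin{equation}\label{eq:eig}
T\gamma_{2k-1}\to\omega\mu_k\quad\text{and}\quad T\gamma_{2k}\to\omega\mu_k\qquad\text{in probability.}
\end{equation}
For the upper bound, apply the min-max principle to the span of $e_{-k},\dots,e_k$, using (ii), (iii) and polarization. For the lower bound, (i) and (ii) show that $f\mapsto\tilde f$ is asymptotically an isometry from the span of $\varphi_0,\dots,\varphi_{2k-1}$ into $L^2(\bar d\,dx)$. Apply the min-max principle to $\cQ^\circ$ on its image, using (i) and~\eqref{eq:symb}.

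\subsection{Summing the Small Eigenvalues}

\begin{proposition}\label{prop:second}
If $W^a=n\La$, then $(\tg(\cC)-\kappa n)/T\to-\vartheta$ in probability. Moreover, $\vartheta>0$.
\end{proposition}
\begin{proof}
The event $\cA$ holds a.a.s. Since $\sum_{j\ge J}e^{-t\gamma_j}\le e^{-t\gamma_J/2}F_{t/2}$, Proposition~\ref{prop:hk} and~\eqref{eq:eig} give, for fixed $s>0$,
\[F_{sT}(\cC)\to\Theta(s):=1+2\sum_{k\ge1}e^{-s\omega\mu_k}\qquad\text{in probability.}\]
If $t=sT$, then $n\sim(t\ln t/(\beta s))^{1/\beta}$. So~\eqref{eq:long} implies, for each $s\le1$,
\[\limsup_{t\to\infty}\big|\kappa_t(t\ln t/\beta)^{1/\beta}-s^{1/\beta}\Theta(s)\big|\lesssim s^{1/a}.\]
Letting $s\to0$ gives $\kappa_t(t\ln t/\beta)^{1/\beta}\to2\int_0^\infty e^{-\omega y^\beta}dy$. Hence, for fixed $\delta\in(0,1)$,
\[\frac1T\int_{\delta T}^\infty(F_t(\cC)-1-\kappa_tn)\,dt\to\frac2\omega\int_0^\infty\Big(\frac{e^{-\delta\omega\mu_{\lceil y\rceil}}}{\mu_{\lceil y\rceil}}-\frac{e^{-\delta\omega y^\beta}}{y^\beta}\Big)dy\]
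in probability. By~\eqref{eq:short} and~\eqref{eq:long}, the times up to $\delta T$ contribute $O(\delta^{1-1/(a\beta)})+o(1)$ in $L^1$ on $\cA$. The last integrand is bounded in modulus by $|\mu_{\lceil y\rceil}^{-1}-y^{-\beta}|$, which is integrable because $\beta>\frac12$. Let $\delta\to0$ and use $\int_0^\infty(\lceil y\rceil^{-\beta}-y^{-\beta})dy=\zeta(\beta)$. The limit is $-\vartheta$.

Kershaw's inequality~\cite{Ke} states that $\Gamma(x+1)/\Gamma(x+s)>(x+s/2)^{1-s}$ for $x>0$ and $0<s<1$. With $x=k+\alpha-1$ and $s=2-2\alpha$ it gives $\mu_k>k^\beta-\Gamma(\alpha)/\Gamma(1-\alpha)$. As $\alpha>\frac45$, the last ratio is less than $\Gamma(\frac45)/\Gamma(\frac15)<0.254$. So $\mu_k^{-1}-k^{-\beta}<0.341k^{-2\beta}$. Since $\zeta$ decreases on $(0,1)$ and on $(1,\infty)$,
\[-\tfrac12\omega\vartheta<\zeta(\tfrac35)+0.341\,\zeta(\tfrac65)<-1.95+1.91<0.\qedhere\]
\end{proof}

\section{Fluctuations above the Threshold}\label{sec:fluct}

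We first bound the effect of an arbitrary vertex on the target time, and then find the exact effect of a very heavy one.

\subsection{Adding a Vertex}
Let $z=(x,w)$ with $w\le W$, and put $M:=w^a$, $L:=M/\La$ and $\tau:=\tau(L)$. For functions on $\cC$ define the quadratic forms
\[\cB_z(f):=\min_{c\in\RR}\sum_{u\in\cC,\,u\sim z}(f(u)-c)^2,\qquad \cN_z(f):=\min_\psi\big(\cE(\psi)+\cB_z(f-\psi)\big).\]
The second is the parallel sum~\cite{AD} of $\cE$ and $\cB_z$, and $\cN_z\le\cB_z$. Let $H_z$ be the operator of $\cE+\cB_z$ with respect to the inner product of $\cC$. Put
\[\cK:=H^{-1}-H_z^{-1},\qquad D_z:=\tr\cK,\]
where both inverses vanish on constants. Completing the square shows that $\langle g,\cK g\rangle=\cN_z(H^{-1}g)$. Thus $\cK\ge0$ and
\begin{equation}\label{eq:D}
D_z=\sum_{j\ge1}\gamma_j^{-2}\cN_z(\varphi_j).
\end{equation}

The small components that $z$ attaches to $\cC$ hang from $z$. So after adding $z$, the resistances between vertices of $\cC$ are those of the form $\cE+\cB_z$. With these resistances and the old degrees, the last expression in~\eqref{eq:tg} equals $\tr H_z^{-1}$. By Lemma~\ref{lem:comp}, all resistances are $\preceq1$, and the degrees in the giant change by $\preceq w$ in total. Therefore, w.h.p.,
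\begin{equation}\label{eq:add}
|\nabla_z\tg(\cC)+D_z|\preceq w .
\end{equation}

\begin{lemma}\label{lem:avg}
W.h.p., for all $f$, we have $\int_0^n\cB_{(x,w)}(f)\,dx\preceq L\,\cE(f)$. If $w\ge\sqrt n$, the same holds with $\lesssim$ in place of $\preceq$.
\end{lemma}
\begin{proof}
The left side increases with $w$. So we may assume that $w$ exceeds a large power of $\La$, and that $w\notin(c\sqrt n,\sqrt n)$ for a small constant $c$. We bound $\cB_z(f)$ by $\sum_{u\sim z}(f(u)-\bar f(x))^2$.

Put $y_0:=n/w$ if $w\ge\sqrt n$, and $y_0:=24w$ otherwise. Group the weights below $y_0$ into dyadic classes $[y,2y)$. If $w\ge\sqrt n$, add the class $[y_0,\infty)$, with $y:=y_0$. The neighbours of $z$ in a class lie within some distance $r\asymp wy$ of $x$, where $y^2\lesssim r\le n$. Take a block length $b\asymp r^{(1+\alpha)/2}$. Each $b$-block has $\lesssim by^{-a}$ vertices of the class. By Lemma~\ref{lem:pin} and~\eqref{eq:tel}, the contribution of the class to the integral is
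\begin{align*}
&\lesssim r\sum_u(f(u)-f_b(x_u))^2+y^{-a}\iint_{\rho\le2r}(f_b(x')-\bar f(x))^2\\
&\lesssim M\big(\La^C(b/r)^\beta\cE(f)+\cD_{2r}(f)\big).
\end{align*}
If $w\ge\sqrt n$, Lemma~\ref{lem:sharp} bounds the sum over the classes by $O(M\cE(f)/\La)$, as required. Otherwise the sum is $\preceq M\cE(f)$ by~\eqref{eq:tel}.

In the latter case the weights $w_u\ge24w$ remain. Choose a block length $b\asymp w^2$ with $y_b\in[8w,8\sqrt2w)$. By~\eqref{eq:adj}, each such neighbour $u$ of $z$ is adjacent to the whole tile of the $b$-block containing $x$. Jensen's inequality then gives
\[\int\sum_{u\sim z,\,w_u\ge24w}(f(u)-f_b(x))^2dx\lesssim b^\alpha\cE(f)\asymp M\cE(f).\]
W.h.p.\ there are $\preceq w^{1-\beta}$ such neighbours for every $x$. Finally, $w^{1-\beta}\int(f_b-\bar f)^2\lesssim M\cE(f)$ by~\eqref{eq:tel}.
\end{proof}

Since $a\beta>1$ and $\beta+1/\beta>2$, we can fix $p\in(1,2)$ with
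\begin{equation}\label{eq:p}
\max\{1/a,\ 2-1/\beta\}<1/p<\beta .
\end{equation}
We also assume $1/p+4\eta<\beta$.

\begin{lemma}\label{lem:Lp}
We have $\|\EE(D_z\mid\cF_w)\|_{L^p}\preceq\tau+n^{4\eta}w$. If $w\ge\sqrt n$, the same holds with $\lesssim$. In that case, for $K\ge1$, the terms of~\eqref{eq:D} with $\gamma_j>K/\tau$ have total expectation $\lesssim K^{-c}\tau+n^{4\eta}w$.
\end{lemma}
\begin{proof}
As $D_z$ increases with $w$, conditional Jensen lets us assume $w\ge n^\eta$. Since $\sum_j\varphi_j(u)^2=1/d(u)$, the terms with $\gamma_j>n^{-\eta}$ sum to at most $n^{2\eta}d(z)$.

For $t=2^in^\eta$, $i\ge0$, let $Y(t)$ be the sum of the terms with $1/(2t)<\gamma_j\le1/t$, and write $t=s\tau$. By Proposition~\ref{prop:hk} we may assume $t\lesssim T$. Then there are $O(nh(t))$ such terms, and their eigenfunctions satisfy $\sum_j\varphi_j(u)^2\le e\,q_t(u,u)\lesssim h(t)$ for every $u$. Note that $h(t)=s^{-1/\beta}/L$. Rotation invariance, $\cN_z\le\cB_z$ and Lemma~\ref{lem:avg} give
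\begin{equation}\label{eq:L1}
\EE Y(t)\lesssim Lth(t)=\tau s^{1-1/\beta},
\end{equation}
with an extra factor $\La^C$ if $w<\sqrt n$.

For higher moments put $r:=L\min\{s,1\}^{1/a}\ge w$ and $\Delta:=Mr^{-\beta}$, so that $r/t\le\Delta$. Let $\chi$ equal $1$ within distance $r$ of $x$, equal $0$ beyond distance $2r$, and be linear in between. Take $\psi=\chi\varphi_j$ in the definition of $\cN_z$, and use the localization identity
\[\cE(\chi\varphi_j)=\gamma_j\|\chi\varphi_j\|^2+\sum_{uv\in E}\varphi_j(u)\varphi_j(v)(\chi(u)-\chi(v))^2 .\]
W.h.p.\ $z$ has $O(\Delta)$ neighbours beyond distance $r$, and $\|\chi\|^2\lesssim r+\cE(\chi)$ by Lemma~\ref{lem:vol}. Hence
\[Y(t)\lesssim t^2h(t)\,(\Delta+\cE(\chi)).\]

The energy $\cE(\chi)$ is at most the sum, over pairs of points, of $k(u,v):=\mathbf 1_{u\sim v}(\chi(u)-\chi(v))^2\le1$. Integrating against the intensity gives
\[\iint k\lesssim\La r^{1-\beta}\le\Delta,\qquad \int k(u,\cdot)\lesssim w_u^ar^{-\beta}\le\Delta\quad\text{for }w_u<w .\]
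The conditional expectation of this sum given $\cF_w$ has three parts. The first is a constant $O(\Delta)$. The second is a sum over single points of weight below $w$, whose $i$-th cumulant is $O(\Delta^i)$. The third is a sum over pairs of such points. Expand its $q$-th moment by the Mecke formula. In each term keep only the factors $k$ along a spanning forest of the pairs involved, and integrate from the leaves. This gives $O(\Delta^q)$. So for each fixed $q$,
\begin{equation}\label{eq:Lq}
\|\EE(Y(t)\mid\cF_w)\|_{L^q}\lesssim t^2h(t)\Delta=
\begin{cases}\tau s^{1-1/(a\beta)},&s\le1,\\ \tau s^{2-1/\beta},&s\ge1.\end{cases}
\end{equation}

The bounds for $s\le1$ form a convergent geometric series, which also proves the last assertion of the lemma. For $s\ge1$, interpolate between~\eqref{eq:L1} and~\eqref{eq:Lq}. The resulting exponent of $s$ in the $L^p$ norm tends to $2-1/\beta-1/p$ as $q\to\infty$. By~\eqref{eq:p} it is negative for large $q$, so this series converges too.
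\end{proof}

\subsection{The Effect of a Hub}
For measurable $\psi:\RR\to\RR$ put
\[\cQ_\RR(\psi):=\frac{2-a}2\iint\frac{(\psi(y)-\psi(y'))^2}{|y-y'|^a}\,dy\,dy' .\]
For $e(y)=\cos(2\pi\xi y)$ or $e(y)=\sin(2\pi\xi y)$, with $\xi>0$, let
\begin{equation}\label{eq:var}
\Psi(e):=\inf_\psi\Big(\cQ_\RR(\psi)+\int_\RR(e(y)-\psi(y))^2|y|^{-a}dy\Big),
\end{equation}
and let $\Psi_\xi$ be the sum of the two values. Each value is positive: otherwise a minimizing sequence would converge locally to $e$, and Fatou's lemma would give $\cQ_\RR(e)=0$. Define
\begin{equation}\label{eq:vs}
\varsigma:=\frac{2\lambda^a}{\bar d\,\omega^2}\int_0^\infty\xi^{-2\beta}\,\Psi_\xi\,d\xi .
\end{equation}
In this subsection $M/n$ is a fixed positive constant and $W=w$. In particular $L\asymp n/\La$.

\begin{lemma}\label{lem:wave}
Let $x=0$ and $kL/n\to\xi>0$. Let $g(x')$ be $\cos(2\pi kx'/n)$ or $\sin(2\pi kx'/n)$, and let $e$ be the corresponding function above. Then $(\tau/L)\,\cN_z(g)\to\lambda^a\Psi(e)$ in $L^1$.
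\end{lemma}
\begin{proof}
It suffices to prove an upper bound in expectation and a lower bound in probability.

We first show that in~\eqref{eq:var} we may assume that $\psi$ is Lipschitz, is constant outside a bounded set, and has $\psi(0)=e(0)$. Let $\chi_r$ be the cutoff function at scale $r$ around $0$ from the previous proof. We make four changes to $\psi$.
\begin{enumerate}[(1)]
\item Truncate $\psi$ to $[-1,1]$. Neither term increases.
\item Replace $\psi$ by $(1-\chi_r)\psi+\chi_re$ with $r$ small. The second term does not increase, and $\cQ_\RR^{1/2}$ grows by at most $\cQ_\RR(\chi_r)^{1/2}+\cQ_\RR(\chi_re)^{1/2}=O(r^{(1-\beta)/2})$.
\item Mollify $\psi$, and add a constant to restore $\psi(0)=e(0)$. By convexity $\cQ_\RR$ does not increase, and the second term converges by dominated convergence.
\item As $\beta<1$, for some constant $c$ the function $\psi-c$ lies in $\dot H^{\beta/2}(\RR)\subset L^{2/(1-\beta)}$, and $\chi_r(\psi-c)\to\psi-c$ in that space as $r\to\infty$; see~\cite{BGV}. Replace $\psi$ by $c+\chi_r(\psi-c)$ with $r$ large.
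\end{enumerate}

Use such a function $\psi(\cdot/L)$ in the definition of $\cN_z$, and note that $\La L^{1-\beta}=ML^{-\beta}=L/\tau$. By Lemma~\ref{lem:hom}(iii), its expected energy is $\lambda^a(L/\tau)(\cQ_\RR(\psi)+o(1))$. The neighbours of $z$ have density at most $(1+o(1))\lambda^aM\hat\rho^{-a}$ on the circle. Dominated convergence gives the upper bound.

For the lower bound, fix $\eps>0$ and let $U:=\{y:\eps\le|y|\le1/\eps\}$. W.h.p.\ each $b_1$-block meeting $LU$ contains $(1+o(1))\lambda^aMb_1\rho^{-a}$ neighbours of $z$, where $\rho$ is its distance from $0$. Consider a sequence of realizations for which this eventually holds for every $\eps$, the conclusions of Lemmas~\ref{lem:comp}, \ref{lem:pin} and~\ref{lem:hom}(i) hold, and $(\tau/L)\cN_z(g)$ has a finite limit $\lambda^a\Psi'$. We show that $\Psi'\ge\Psi(e)$.

Let $f$ be a minimizer, shifted so that $\cN_z(g)=\cE(f)+\sum_{u\sim z}(g(u)-f(u))^2$. Put $\psi_n(y):=\tilde f(Ly)$. The neighbours of $z$ in the above blocks have $\min\{w_u^a,b_1\}\ge c(\eps)\tau$. So by Lemma~\ref{lem:pin} the sum of $(f-\tilde f)^2$ over them is $o(\cE(f))$. Together with Lemma~\ref{lem:hom}(i), this gives
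\[\frac{2-a}2\iint_{y,y'\in U,\,|y-y'|\ge\eps}\frac{(\psi_n(y)-\psi_n(y'))^2}{|y-y'|^a}+\int_U\frac{(e-\psi_n)^2}{|y|^a}\le\Psi'+o(1).\]
A subsequence of $\psi_n$ therefore converges weakly in $L^2_{\mathrm{loc}}(\RR\setminus\{0\})$. By convexity its limit satisfies the same inequality. Letting $\eps\to0$ gives $\Psi(e)\le\Psi'$.
\end{proof}

\begin{proposition}\label{prop:hub}
We have $0<\varsigma<\infty$, and $D_z/\tau\to\varsigma$ in probability.
\end{proposition}
\begin{proof}
By rotation invariance we may take $x$ uniform and independent of $\cG$. We work on the a.a.s.\ event of Lemma~\ref{lem:hom}. Fix $K\ge1$, and let $\Pi$ be the orthogonal projection onto the span of the $e_k$ with $|k|\le Kn/L$. All sums over $k$ below run over these indices, with $k\neq0$.

\emph{Step 1: high frequencies.} Let $f$ be orthogonal to the constants, so that $\|f\|^2\lesssim T\cE(f)$. Approximate $f$ by the truncated Fourier series of $\tilde f$. Lemma~\ref{lem:hom}(i),(ii) and~\eqref{eq:symb} give
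\[\|f-\Pi f\|^2\lesssim(K^{-\beta}\tau+\La^{-2}T)\,\cE(f)\lesssim K^{-\beta}\tau\,\cE(f).\]
Let $\Pi'$ be the spectral projection of $H$ onto $[0,K^{\beta/2}/\tau]$. Then $\|\Pi'(1-\Pi)\|_{\mathrm{op}}^2\lesssim K^{-\beta/2}$. The triangle inequality for the Hilbert--Schmidt norm of $\cK^{1/2}(1-\Pi)$ yields
\[0\le\tr(\cK(1-\Pi))\lesssim\tr(\cK(1-\Pi'))+K^{-\beta/2}D_z .\]
By Lemma~\ref{lem:Lp}, the right side has expectation $O(K^{-c}\tau)+o(\tau)$.

\emph{Step 2: plane waves.} By Lemma~\ref{lem:hom}(ii), the Gram matrix of the $e_k$ tends to the identity in operator norm. As $\cK\ge0$,
\[\tr(\cK\Pi)=(1+o(1))\sum_k\cN_z(H^{-1}e_k).\]
For $f$ orthogonal to the constants, Lemma~\ref{lem:hom}(i),(ii) and~\eqref{eq:symb} give
\[|\langle e_k,f\rangle|\le\Big|\bar d\int e_k\tilde f\Big|+O\big(\La^{-2}\sqrt{T\cE(f)}\big)\le(1+o(1))\sqrt{\cE(f)/\hat\gamma_k}.\]
Hence $\langle e_k,H^{-1}e_k\rangle\le(1+o(1))/\hat\gamma_k$. Put $g_k:=H^{-1}e_k-e_k/\hat\gamma_k$. Expanding the square, we get
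\[\cE(g_k)\le o(1/\hat\gamma_k)+(\cE(e_k)-\hat\gamma_k)/\hat\gamma_k^2 ,\]
uniformly in $k$. By Lemma~\ref{lem:hom}(iii), $\sum_k\cE(g_k)=o_\PP(\sum_k1/\hat\gamma_k)=o_\PP(\tau n/L)$. The functions $g_k$ do not depend on $x$, so Lemma~\ref{lem:avg} gives $\sum_k\cN_z(g_k)=o_\PP(\tau)$. By the triangle inequality, it remains to evaluate $\sum_k\hat\gamma_k^{-2}\cN_z(e_k)$.

\emph{Step 3: the Riemann sum.} The sum $\cN_z(e_k)+\cN_z(e_{-k})$ is unchanged by a common phase shift, so we may now take $x=0$. With $\xi=kL/n$ we have $\hat\gamma_k\asymp\xi^\beta/\tau$ for all $k\ge1$, and $\hat\gamma_k\sim\omega\xi^\beta/\tau$ as $k\to\infty$. For $g$ as in Lemma~\ref{lem:wave}, $\EE\cN_z(g)\le\EE\cB_z(g)\lesssim\xi^\beta L/\tau$. That lemma and dominated convergence, with majorant $C\xi^{-\beta}$, give
\[\frac1\tau\sum_k\hat\gamma_k^{-2}\cN_z(e_k)\to\frac{2\lambda^a}{\bar d\,\omega^2}\int_0^K\xi^{-2\beta}\Psi_\xi\,d\xi\qquad\text{in }L^1.\]
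These limits are bounded in $K$, because $\EE D_z\lesssim\tau$. So $\varsigma<\infty$. Letting $K\to\infty$ and using Step~1 completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:high}}
Put $T_1:=n^\beta/\La^a$, so that $\tau(M/\La)=(M/n)^\beta T_1$. Let $X$ be $\tg(\cC)$ for the cutoff $W^a=n\La$. By~\eqref{eq:couple}, it a.a.s.\ equals the target time of the giant of the HRG. For fixed $\delta>0$, let $X_\delta$ be $\tg(\cC)$ for the cutoff $W^a=\delta n$.

Apply~\eqref{eq:poinc} to $X_\delta$, using~\eqref{eq:add} and Lemma~\ref{lem:Lp}. The values $M=w^a$ have intensity $nM^{-2}dM$. Since $1/\beta<p<a$, we obtain
\[\EE|X_\delta-\EE X_\delta|^p\lesssim\delta^{\beta p-1}T_1^p+\La^C\big(n^{1+\alpha(\beta p-1)}+n^{1+4\eta p}\big)=(\delta^{\beta p-1}+o(1))\,T_1^p .\]

Now insert the remaining vertices in increasing order of weight. Their values $s_v:=w_v^a/n$ form a Poisson process of intensity $s^{-2}ds$ on $(\delta,\La]$, so their number and their maximum are tight. By~\eqref{eq:add}, Proposition~\ref{prop:hub} and the Mecke formula,
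\[X=X_\delta-\varsigma T_1\sum_{s_v>\delta}s_v^\beta+o_\PP(T_1).\]
Put $m_n^\delta:=\EE X_\delta-\varsigma T_1\int_\delta^\infty s^{\beta-2}ds$. Then $(X-m_n^\delta)/T_1$ equals
\[-\varsigma\Big(\sum_{s_v>\delta}s_v^\beta-\int_\delta^\infty s^{\beta-2}ds\Big)\]
up to an error that vanishes in probability as $n\to\infty$ and then $\delta\to0$. The image of $s^{-2}ds$ under $s\mapsto s^\beta$ gives mass $y^{-1/\beta}$ to $(y,\infty)$. So in the same limit the compensated sum converges in law to $S_{1/\beta}$.

Take $m_n:=m_n^{\delta_n}$ with $\delta_n\to0$ sufficiently slowly. Then $(X-m_n)/T_1\to-\varsigma S_{1/\beta}$ in law. Since $T_1=o(T)$, Proposition~\ref{prop:second} gives $m_n=\kappa n-(\vartheta+o(1))T$ with $\vartheta>0$. \qed

\section{Concluding remarks}\label{sec:end}

The stable laws in Theorems~\ref{thm:low} and~\ref{thm:high} have index $\min\{2\alpha,1/(2\alpha-1)\}$. This index is largest at $\alpha_*$, where it equals the golden ratio, and it tends to $1$ at both ends of the range.

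Two questions remain. First, we have shown that $\sigma\ne0$ only for large $\nu$. If $\sigma$ vanishes for some parameters, then Theorem~\ref{thm:low} says only that the fluctuations are $o(n^{1/(2\alpha)})$ there, and their true scale is open. Second, the error term in our formula for $m_n$ is larger than the fluctuations in Theorem~\ref{thm:high}. An explicit centring at the finer scale would require a rate of convergence in~\eqref{eq:eig}.

\end{document}
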